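# Localisation in the growth model with interaction: arbitrary graphs and site-dependent parameters of either sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles are placed one at a time on a finite graph. A vertex $v$ is chosen with probability proportional to $e^{\lambda_vu_v}$, where $u_v$ counts the particles at $v$ and its neighbours. Costa, Menshikov, Shcherbakov and Vachkovskaia proved localisation on a cycle when all $\lambda_v$ are positive. We treat every finite graph and arbitrary real $\lambda_v$. If some $\lambda_v$ is positive, growth localises on a clique. If all are negative, it localises on a union of mutually non-adjacent cliques. In both cases we identify exactly the possible limiting sets and frequencies.

## 1. Introduction and results

Let $G$ be a finite simple graph with vertex set $V$. Write $N[v]$ for the set consisting of $v$ and its neighbours, and $x(U)=\sum_{u\in U}x_u$. Let $X(n)\in\mathbb Z_+^V$ be the configuration after $n$ steps. Given $X(n)=x$, the next particle is placed at $v$ with probability proportional to
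$$\Gamma_v(x)=\exp\big(\lambda_v\,x(N[v])\big).\tag{1}$$
Let $S_\infty$ be the set of vertices that receive infinitely many particles.

### Previous results

- Shcherbakov and Volkov [1] studied cycles of length at least four with constant $\lambda$. For $\lambda>0$ they proved localisation on an edge. For $\lambda<0$ they proved that the height differences are transient. They treated the limiting model $\lambda=-\infty$ on a cycle in [2].
- Costa, Menshikov, Shcherbakov and Vachkovskaia [3] allowed arbitrary $\lambda_v>0$ on such cycles. They proved that $S_\infty$ is a single site, or an edge whose endpoints have equal parameters.
- Menshikov and Shcherbakov [4] treated arbitrary connected graphs with site-independent rates $\exp(\alpha x_v+\beta\sum_{u\sim v}x_u)$, where $\alpha,\beta>0$. Then $S_\infty$ is a maximal clique if $\alpha\le\beta$, and a single vertex if $\alpha>\beta$.

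To my knowledge these are the strongest results available. They do not cover site-dependent parameters on general graphs, or localisation for finite negative parameters. The long-term behaviour for constant $\lambda<0$ is listed as an open problem in Shcherbakov's survey [5, §3.2].

### The main theorem

Assume $\max_v\lambda_v\ne0$; the remaining case is treated in Section 6. Call a nonempty set $S\subseteq V$ *admissible* if:

- the connected components $S_1,\dots,S_k$ of the induced graph $G[S]$ are cliques, and $\lambda$ has a constant value $\lambda(S_j)$ on each;
- in the case $\max_v\lambda_v>0$, also $k=1$ and $\lambda(S_1)>0$.

For admissible $S$ and $x\in\mathbb Z_+^V$, define a probability vector supported on $S$ by
$$\pi^{S,x}_v=\frac{\gamma_S}{\lambda(S_j)}\cdot\frac{\Gamma_v(x)}{\sum_{u\in S_j}\Gamma_u(x)}\quad(v\in S_j),\qquad \gamma_S=\Big(\sum_{j=1}^k\frac1{\lambda(S_j)}\Big)^{-1}.$$
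Call $(S,x)$ a *trap* if
$$\lambda_w\,\pi^{S,x}(N[w])<\gamma_S\qquad\text{for every }w\notin S.\tag{2}$$

**Theorem 1.** *Let $G$ be any finite graph, let $\lambda\in\mathbb R^V$ satisfy $\max_v\lambda_v\neq0$, and let $X(0)$ be arbitrary.*

1. *Almost surely there is a trap $(S,x)$, with $x\ge X(0)$ coordinatewise, such that $S_\infty=S$ and $X(n)/n\to\pi^{S,x}$.*
2. *For every trap $(S,x)$ with $x\ge X(0)$, this behaviour has positive probability.*

This extends the theorem of [3] to all graphs and to parameters of either sign. It also answers the problem in [5] on every finite graph. On cycles the classification is explicit.

**Corollary.** *Let $G$ be a cycle of length at least four.*

1. *Suppose all $\lambda_v>0$. The possible values of $S_\infty$ are the strict local maxima $\{k\}$ of $\lambda$, and the pairs $\{k,k+1\}$ with $\lambda_k=\lambda_{k+1}$ for which some integer $r$ satisfies*
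$$\lambda_{k-1}<\lambda_k(1+e^{\lambda_k r}),\qquad \lambda_{k+2}<\lambda_k(1+e^{-\lambda_k r}).$$
2. *Suppose $\lambda$ is constant and negative. The possible values of $S_\infty$ are the sets made of blocks of one or two consecutive sites, separated by single sites, with at least one block of size one.*

Part 1 corrects a detail of Theorem 1(ii) in the 2017 arXiv text of [3], whose condition guarantees only a real solution $r$. For example, $(\lambda_{k-1},\dots,\lambda_{k+2})=(2,1,1,\frac32)$ satisfies that condition but requires $0<r<\log2$.

### A theorem for general interactions

A *system* consists of a real symmetric matrix $C$ indexed by $V$ and a vector $s\in(0,\infty)^V$. Its rates are $\Gamma_v(x)=e^{(Ax)_v}$, where $A_{uv}=C_{uv}s_v$. For example, rates $\exp(\lambda_v(Bx)_v)$, with $B$ symmetric and all $\lambda_v>0$, correspond to $C_{uv}=\lambda_u\lambda_vB_{uv}$ and $s_v=1/\lambda_v$.

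Let $e_v$ be the unit vectors and $Q(z)=z\cdot Cz$. Let $m(U)$ be the maximum of $Q$ over probability vectors supported in $U$.

A set $I$ is a *core* if $m(I)$ is attained at a unique vector $q$, and $q_i>0$ for all $i\in I$. A vertex $w\notin I$ is *tied* to $I$ if $(Cq)_w=m(I)$.

The system is *regular* if, for every core $I$ and every tied $w$, there is a probability vector $r^w$ on $I$ with $(Cr^w)_i=C_{wi}$ for all $i\in I$, and one of the following holds:

- $C_{ww}>Q(r^w)$;
- for some $i\in I$ we have $r^w=e_i$, $C_{ww}=C_{ii}$ and $s_w=s_i$. We then call $w$ a *twin*.

Regularity passes to subsets of $V$.

A *cluster* with core $I$ is a set $S$ partitioned into classes $S_i\ni i$, $i\in I$, such that $C_{uv}=C_{ij}$ and $s_u=s_i$ whenever $u\in S_i$ and $v\in S_j$. Note that $m(S)=m(I)$ and that every core is a cluster. Put
$$\omega_i=\frac{q_i/s_i}{\sum_{j\in I}q_j/s_j},\qquad \nu_v=\frac{\Gamma_v(x)}{\sum_{u\in S_i}\Gamma_u(x)},\qquad \pi_v^{S,x}=\omega_i\nu_v\quad(v\in S_i),$$
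with $\pi^{S,x}=0$ off $S$. The vector $A\pi^{S,x}$ has the constant value $\gamma_S=m(I)\sum_i\omega_is_i$ on $S$. Call $(S,x)$ a *trap* if $(A\pi^{S,x})_w<\gamma_S$ for all $w\notin S$.

**Theorem 2.** *Both conclusions of Theorem 1 hold for every regular system.*

Section 6 shows that the models of [4] are regular. It also shows that, for every symmetric $B$ and every positive $\lambda$, the rates $\exp(\lambda_v(\alpha x_v+(Bx)_v))$ are regular for all but finitely many $\alpha\in\mathbb R$.

Some hypothesis is necessary. On two vertices, take $\Gamma_1=e^{2(x_1+2x_2)}$ and $\Gamma_2=e^{x_2+2x_1}$. Then $\Gamma_2/\Gamma_1=e^{-3x_2}$, so vertex 2 receives infinitely many particles but has frequency zero.

**Method.** As in [3, 4], we turn uniform lower bounds on probabilities into almost sure statements. Formula (3) below extends a device of [3]. The quadratic form on the simplex is familiar from Motzkin–Straus [6] and from vertex-reinforced random walks [7]. The main difficulty is to exclude vertices that are chosen infinitely often but more and more rarely. Lemmas 4–6 do this through estimates that are uniform in the scale of the small rates.

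## 2. Preliminaries

We use $y(n)=AX(n)$ as the state and allow any initial state $y\in\mathbb R^V$. A *visit* to $v$ is the placement of a particle at $v$. It has probability proportional to $e^{y_v}$ and adds $Ae_v$ to $y$. The next two principles hold for any matrix $A$.

**Restriction.** Let $P^U_y$ be the law of the chain in which only vertices of $U$ may be chosen, still with probabilities proportional to $e^{y_v}$. All coordinates of $y$ are updated. Put
$$h_n=\sum_{w\notin U}e^{y_w(n)}\Big/\sum_{v\in U}e^{y_v(n)}.$$
For a stopping time $\tau\le\infty$ and an event $\mathcal E\in\mathcal F_\tau$,
$$P_y(\mathcal E,\text{ the first $\tau$ visits lie in }U)=E^U_y\Big[1_{\mathcal E}\prod_{n<\tau}(1+h_n)^{-1}\Big].\tag{3}$$
This follows by comparing probabilities of finite paths and passing to the limit. With the Markov property it gives:

**(R)** A shift-invariant property that holds $P_y^U$-almost surely for every $y$ holds almost surely on $\{S_\infty\subseteq U\}$ for the original chain.

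**Repeated trials.** Let $\mathcal E$ be a shift-invariant event, and let $\mathcal A,\mathcal B$ be sets of states.

**(L)** Suppose $\inf_{y\in\mathcal A}P_y(\mathcal E^c\cup\{\text{hit }\mathcal B\})>0$. Then almost surely on $\mathcal E$, if the chain is in $\mathcal A$ infinitely often, it is in $\mathcal B$ infinitely often.

Indeed, let $\mathcal E_k=\mathcal E\cap\{y(n)\notin\mathcal B\text{ for all }n\ge k\}$. By Lévy's zero–one law, $P(\mathcal E_k\mid\mathcal F_n)\to1$ on $\mathcal E_k$. But this conditional probability is bounded away from 1 whenever $n\ge k$ and $y(n)\in\mathcal A$.

### Cores and clusters

Until Section 6 the system is regular.

Every nonempty $U$ contains a core $I$ with $m(I)=m(U)$. To see this, take a maximiser with minimal support $I$. If there were a second maximiser supported in $I$, then $Q$ would be constant on the line through the two. That line contains a probability vector with smaller support, a contradiction.

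Fix a core $I$ with maximiser $q$ and value $m=m(I)$. Let $H$ be the space of vectors supported in $I$ whose coordinates sum to zero. Then $(Cq)_i=m$ for $i\in I$, and $Q$ is negative definite on $H$. Counting dimensions shows that
$$\ell\mapsto((C\ell)_i)_{i\in I}\ \text{ is a bijection from }H\text{ onto }\{f\in\mathbb R^I:q\cdot f=0\}.\tag{4}$$
In particular, $r^w$ is unique for tied $w$. Set $r^i=e_i$ for $i\in I$, and $r^w=q$ for untied $w\notin I$. Define
$$d^v=e_v-r^v,\qquad t_v=d^v\cdot y,\qquad y^*=\max_{i\in I}y_i,\qquad \xi=y^*-\min_{i\in I}y_i.$$
Thus $t_v$ is the logarithmic rate of $v$ relative to the core, and $\xi$ is the spread within the core. Since $r^v$ is a probability vector,
$$e^{y_v-y^*}\le e^{t_v}.\tag{5}$$
The left side bounds the probability of visiting $v$ under any $P^U$ with $U\supseteq I$.

A visit to $v$ adds $b_{wv}:=s_v(Cd^w)_v$ to $t_w$. For tied $u,w$ define the symmetric matrix $\tilde C_{uw}=d^u\cdot Cd^w$. Since $Cd^w$ vanishes on $I$ for tied $w$,
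$$b_{wi}=0\ \ (i\in I),\qquad b_{wu}=s_u\tilde C_{wu},\qquad \tilde C_{ww}=C_{ww}-Q(r^w)\ge0.\tag{6}$$
The last inequality is an equality exactly for twins.

Now fix a cluster $S$ with core $I$. For $v\in S_i$ we have $r^v=e_i$ and $\nu_v=e^{t_v}/\sum_{u\in S_i}e^{t_u}$. Define
$$T=\{w\notin S:b_{wv}=0\text{ for all }v\in S\},\qquad O=V\setminus(S\cup T),$$
$$\bar b_w=\sum_{i\in I}\omega_i\max_{v\in S_i}b_{wv},\qquad O^+=\{w\in O:\bar b_w>0\},\qquad a=\sum_{u\in T}e^{t_u}.$$

**Lemma 1.**

(a) *Every vertex of $T$ is tied. Visits to $S$ do not change $t_v$ for $v\in S\cup T$. Visits to $T$ do not change $t_v$ for $v\in S$.*

(b) *If $w\in O$ and $v\mapsto b_{wv}$ is constant on each class, then $\bar b_w\ne0$.*

(c) *If $w\in T$ is a twin, then $S\cup\{w\}$ is a cluster with core $I$. For every other $w\in T\cup O^+$ we have $m(S\cup\{w\})>m$.*

*Proof.* Choose any $v_i\in S_i$ and put $q'=\sum_iq_ie_{v_i}$. Then $Q(q')=m$, and $\sum_i\omega_ib_{wv_i}$ is a positive multiple of
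$$\sum_iq_i\big(C_{wv_i}-(Cr^w)_i\big)=(Cq')_w-m.$$
Taking $v_i=i$ shows that $w\notin I$ is tied exactly when $\sum_i\omega_ib_{wi}=0$.

(a) The first claim follows at once. The others follow from (6) and symmetry, because $\tilde C_{uv}=0$ for $v\in S\setminus I$ and $u\in(S\setminus I)\cup T$.

(b) If $\bar b_w=0$, then $w$ is tied. By (6), $b_{wv}=0$ on all of $S$, so $w\in T$, a contradiction.

(c) If $w\in T$ is a twin with $r^w=e_i$, then $C_{wv}=C_{iv}$ for $v\in S$. So $w$ can be added to $S_i$. If $w\in T$ is not a twin, then $Q(q+\eta d^w)=m+\eta^2\tilde C_{ww}>m$, and $q+\eta d^w$ is a probability vector for small $\eta>0$. If $w\in O^+$, choose each $v_i$ to maximise $b_{wv}$ on $S_i$. Then $(Cq')_w>m$, so $Q$ increases as we move from $q'$ towards $e_w$. ∎

## 3. The chain inside a cluster

Below, $c$ and $D$ denote positive constants that may change from line to line. They depend only on the system and, where one is present, on a parameter $K\ge1$. We write $\Psi'$, $M_w'$ for the values of functions $\Psi$, $M_w$ after one step.

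By (4) there is a unique $\ell(y)\in H$ with $(C\ell(y))_i=y_i-q\cdot y$ for $i\in I$. Put
$$\Psi(y)=\exp\big(-\kappa Q(\ell(y))\big),\qquad \kappa=\frac1{2\max_vs_v}.$$
Then $c\xi^2\le\log\Psi\le D\xi^2$.

**Lemma 2.** *If $v\in I$ or $v$ is tied, then*
$$e^{y_v-y^*}\,\Psi(y+Ae_v)\le De^{t_v-c\xi}\,\Psi(y).$$

*Proof.* The visit adds $s_v(r^v-q)$ to $\ell$. It therefore adds $-2\kappa s_v(r^v\cdot y-q\cdot y)+O(1)$ to $\log\Psi$. The logarithm of the left side, minus $\log\Psi(y)$, equals
$$t_v-(1-2\kappa s_v)(y^*-r^v\cdot y)-2\kappa s_v(y^*-q\cdot y)+O(1).$$
Now use $2\kappa s_v\le1$, $y^*\ge r^v\cdot y$ and $y^*-q\cdot y\ge\xi\min_iq_i$. ∎

Consider one step of $P^U$, where $U=S$ or $U=S\cup T$, from a state with $t_v\le K$ on $U$. Summing over $v$ gives, for a suitable $R=R(K)$,
$$E\Psi'\le De^{-c\xi}\Psi\le\tfrac12\Psi+D1_{\{\xi\le R\}}.\tag{7}$$

**Lemma 3.** *Start from a configuration $x$. The event that all visits lie in $S$ has positive probability if and only if $(S,x)$ is a trap. On that event, $X(n)/n\to\pi^{S,x}$ almost surely. Both assertions remain true if the entries of $A$ outside $S\times S$ are arbitrary.*

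*Proof.* Work under $P^S$; in this proof constants may depend on $x$. The values $t_v$ and $\nu_v$, $v\in S$, do not change. By (7), $\sup_nE\Psi(n)<\infty$. The Borel–Cantelli lemma and Fatou's lemma give
$$\xi(n)=O(\sqrt{\log n}),\qquad\liminf_n\xi(n)<\infty\qquad\text{a.s.}$$

Let $n_i$ be the number of visits to $S_i$ by time $n$. Since $\ell(y(n))-\ell(y(0))=\sum_in_is_i(e_i-q)$, we obtain $n_i=\omega_in+O(1+\xi(n))$. The successive choices within the classes can be generated by independent i.i.d. sequences with laws $(\nu_v)_{v\in S_i}$. Hence $X(n)/n\to\pi:=\pi^{S,x}$. Moreover, for $w\notin S$,
$$\log\frac{e^{y_w(n)}}{\sum_{v\in S}e^{y_v(n)}}=n\big((A\pi)_w-\gamma_S\big)+\sum_{i\in I}Z_i(\lfloor\omega_in\rfloor)+O(1+\xi(n)),\tag{8}$$
where the $Z_i$ are independent centred random walks with bounded steps.

If $(S,x)$ is a trap, then (8) gives $\sum h_n<\infty$ almost surely. If $(A\pi)_w>\gamma_S$ for some $w$, it gives $\sum h_n=\infty$.

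Suppose $(A\pi)_w=\gamma_S$. If all the $Z_i$ vanish identically, then (8) is bounded along a subsequence. Otherwise, the central limit theorem and Kolmogorov's zero–one law give $\limsup_n n^{-1/2}\sum_iZ_i(\lfloor\omega_in\rfloor)=\infty$. In both cases $\sum h_n=\infty$ almost surely.

The lemma now follows from (3) with $\tau=\infty$. ∎

## 4. Rarely visited vertices

Under $P^{S\cup T}$, record the successive vertices visited in $T$ as a word $u_1u_2\cdots$. By Lemma 1(a), this word and the initial state determine the successive values of $(t_u)_{u\in T}$. The next lemma shows that, while $a$ is small, the word behaves like the system with matrix $\tilde C$, up to bounded factors.

**Lemma 4.** *Let $T\ne\emptyset$. For each $K$ there is $\delta_0\in(0,1]$ with the following property. Run $P^{S\cup T}$ from a state with $\xi\le K$ and $t_v\le K$ on $S$. Condition on a word $u_1\cdots u_k$, $k\ge0$, such that $a\le\delta_0$ initially and after each letter. Then a further visit to $T$ occurs almost surely, and*
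$$c\,\frac{e^{t_u}}a\le P(u_{k+1}=u\mid u_1\cdots u_k)\le D\,\frac{e^{t_u}}a,$$
*where $t$ and $a$ are evaluated after $u_k$. Conditionally also on $u_{k+1}$, the expectation of $\Psi$ just after that visit is at most $D$.*

*Proof.* Consider a random initial state with $E\Psi=\psi<\infty$ in which $(t_v)_{v\in S\cup T}$ is deterministic, $t_v\le K$ on $S$, and $a\le1$. Let $\zeta$ be the time of the first visit to $T$. Let $p_u$ be the probability that this visit occurs and is to $u$. Put
$$\mathcal N=E\,\#\{n<\zeta:\xi(n)\le R\}.$$

When $\xi\le R$, the one-step probability of $u$ is at least $c_1e^{t_u}$. Hence $p_u\ge c_1e^{t_u}\mathcal N$, and so $\mathcal N\le1/(c_1a)$.

Summing (7) over time gives $E\sum_{n<\zeta}\Psi(n)\le2\psi+D\mathcal N$. Since $\Psi\ge1$, we get $\zeta<\infty$ almost surely. By Lemma 2,
$$p_u\le E[\Psi(\zeta);\text{ the visit is to }u]\le D_1e^{t_u}(\psi+\mathcal N).$$
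Summing over $u$ gives $1\le D_1a(\psi+\mathcal N)$.

Suppose that $\psi\le1/(2D_1a)$. Then $\mathcal N\ge1/(2D_1a)\ge\psi$, and therefore
$$\frac{c_1}{2D_1}\frac{e^{t_u}}a\le p_u\le\frac{2D_1}{c_1}\frac{e^{t_u}}a,\qquad E[\Psi(\zeta)\mid\text{the visit is to }u]\le\frac{2D_1}{c_1}.$$
Take $\psi_0=\max(2D_1/c_1,\ \sup_{\xi\le K}\Psi)$ and $\delta_0=\min(1,1/(2D_1\psi_0))$. The lemma follows by induction on $k$ and the strong Markov property. ∎

Write $F=\max_{u\in T}t_u$. Call $U\subseteq T$ *expanding* if $z\cdot\tilde Cz>0$ for some probability vector $z$ supported in $U$.

**Lemma 5.** *Let $U$ be expanding. Run $P^{S\cup T}$ from a state with $\xi\le K$, $t_v\le K$ on $S$, and $t_u\ge F-K$ on $U$. With probability at least $c$, the quantity $a$ exceeds $\delta_0$ at some time.*

*Proof.* Consider the word in its own filtration. After $a$ first exceeds $\delta_0$, continue the word artificially, choosing $u$ with probability $e^{t_u}/a$. By Lemma 4, the conditional probability of a letter $u$ always lies between $ce^{t_u-F}$ and $De^{t_u-F}$. It suffices to show that $F\to\infty$ with probability at least $c$.

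Subtract a constant from all $t_u$ so that the initial vector $t^0$ has maximum 0. After $k$ letters, put
$$z=\sum_{j\le k}s_{u_j}e_{u_j},\qquad L=\sum_uz_u,\qquad J=t^0\cdot z+\tfrac12z\cdot\tilde Cz,\qquad\Phi=J-L^{3/2}.$$
By (6), $t=t^0+\tilde Cz$. Therefore $J=\frac12z\cdot(t^0+t)\le\frac12LF$, and
$$\Phi\ge0\ \Longrightarrow\ F\ge2\sqrt L.\tag{9}$$

A letter $u$ increases $J$ by $s_ut_u+\frac12s_u^2\tilde C_{uu}\ge s_ut_u$. For large $L$ it increases $L^{3/2}$ by at most $\frac74s_u\sqrt L$. So, if $\Phi\ge0$ and $L$ is large, the increment of $\Phi$ satisfies
$$\Delta\Phi\ge-s_u(F-t_u)+\tfrac14s_u\sqrt L.$$
Since $\kappa s_u\le1$, there is $L_0=L_0(K)$ such that, whenever $\Phi\ge0$ and $L\ge L_0$,
$$E[e^{-\kappa\Delta\Phi}\mid u_1\cdots u_k]\le D\sum_ue^{-(1-\kappa s_u)(F-t_u)}e^{-c\sqrt L}\le1.$$
Thus, from any time with $L\ge L_0$ and $\Phi\ge1/\kappa$, the process $e^{-\kappa\Phi}$ stopped when $\Phi<0$ is a supermartingale. With conditional probability at least $1-e^{-1}$, $\Phi$ stays nonnegative forever. In that case $F\to\infty$ by (9).

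It remains to reach such a time. Since $U$ is expanding, there are arbitrarily long words in $U$ with $z\cdot\tilde Cz\ge cL^2$. For these words, $\Phi\ge-KL+cL^2/2-L^{3/2}$. Fix one so long that this lower bound is at least $1/\kappa$ and $L\ge L_0$. Along this fixed word, $F-t_u$ is bounded for $u\in U$. The word therefore has probability at least $c$. ∎

We now allow visits to $O$. Call $v\in S$ *active* if $b_{wv}\ne0$ for some $w\notin S$. For $\varepsilon\in(0,1]$, call a state *$(K,\varepsilon)$-prepared* if:

- $\xi\le K$;
- $\log\varepsilon-K\le t_v\le K$ for all $v\in S$;
- $t_v\le\log\varepsilon+K$ whenever $v$ is active or $v\notin S$.

**Lemma 6.** *Given $K$, for every sufficiently small $\delta>0$ there are $K'$ and $c'>0$, independent of $\varepsilon$, with the following property. From every $(K,\varepsilon)$-prepared state, with probability at least $c'$, the unrestricted chain satisfies one of the following:*

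**(A)** *$O$ is never visited, and $a(n)\le\delta\varepsilon$ for all $n$.*

**(B)** *At some time $n\ge0$ the state is $(K',\varepsilon)$-prepared, and $t_w\ge\log\varepsilon-K'$ for some $w\in T\cup O^+$.*

*Proof.* Work first under $P^{S\cup T}$. The values $t_v$ and $\nu_v$, $v\in S$, are then constant in time, and
$$\nu_i\ge c\ \ (i\in I),\qquad\nu_v\ge c\varepsilon\ \ (v\in S),\qquad\nu_v\le D\varepsilon\ \ (v\text{ active}).$$

*Step 1: choosing an exponent.* Fix $w\in O$. For $\theta\in\{\frac12,1\}$ put
$$\phi_i(\theta)=\log\sum_{v\in S_i}\nu_ve^{\theta b_{wv}},\qquad\rho(\theta)=\sum_i\omega_i\phi_i(\theta).$$
Then $|\phi_i(\theta)|\le D\varepsilon$. We claim that $\theta$ can be chosen so that
$$|\rho(\theta)|\ge c\varepsilon,\qquad\text{with }\theta=1\text{ and }\rho(1)<0\text{ if }w\notin O^+.\tag{10}$$

If $b_{wv}$ is constant on every class, then $\rho(1)=\bar b_w$, and Lemma 1(b) proves the claim.

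Otherwise $b_{wv}\ne b_{wi}$ for some $i\in I$ and $v\in S_i$. For each class $S_j$, with mean and variance taken under $\nu$ on that class,
$$\phi_j(1)-2\phi_j(\tfrac12)=\log\Big(1+\frac{\operatorname{Var}(e^{b_{w\cdot}/2})}{(Ee^{b_{w\cdot}/2})^2}\Big)\ge0.$$
For $j=i$ the variance is at least $c\nu_i\nu_v\ge c\varepsilon$. Hence $\rho(1)-2\rho(\frac12)\ge c\varepsilon$, and one of the two exponents has $|\rho(\theta)|\ge c\varepsilon$.

Also, some vertex of $S_i$ fails to maximise $b_{w\cdot}$ there, and it has weight at least $c\varepsilon$. Thus $\rho(1)\le\bar b_w-c\varepsilon$. This proves the rest of (10).

*Step 2: a test function.* Fix this $\theta$ and drop it from $\phi_i$ and $\rho$. Since $\sum_iq_i(\phi_i-\rho)/s_i=0$, (4) gives $g\in H$ with $s_i(Cg)_i=\phi_i-\rho$ for all $i\in I$. It satisfies $|g\cdot y|\le D\xi$. Define
$$M_w=\exp\big(\theta(t_w-\log\varepsilon)-g\cdot y\big).$$
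Initially $M_w\le D$, and every step changes $\log M_w$ by at most $D$.

A visit to $v\in S_i$ multiplies $M_w$ by $\exp(\theta b_{wv}-\phi_i+\rho)$. The average of this factor under $\nu$ is $e^\rho$ on every class. If $v$ is inactive, the factor is $1+O(\varepsilon)$.

Let $\delta\le1$. In any state with $a\le\delta\varepsilon$, we obtain the one-step estimates
$$|EM_w'-e^\rho M_w|\le D\delta\varepsilon M_w,\tag{11}$$
$$E[M_w'\Psi']\le\tfrac12M_w\Psi+DM_w,\tag{12}$$
$$E\big[|M_w'-M_w|\,\Psi'\big]\le D\varepsilon M_w\Psi.\tag{13}$$
Here (11) holds because, by (5), $T$ is visited with probability at most $a$. Estimate (12) follows from the first inequality in (7). Estimate (13) follows from Lemma 2: inactive vertices of $S$ change $M_w$ by $O(\varepsilon M_w)$, while all other vertices of $S\cup T$ have $e^{t_v}\le D\varepsilon$.

Take $\delta$ so small that, by (10) and (11), $EM_w'-M_w$ has the sign of $\rho$ and absolute value at least $c\varepsilon M_w$ for every $w\in O$. If $T\ne\emptyset$, also require $\delta\le\delta_0$.

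*Step 3: stopping.* If initially $a>\delta\varepsilon$, or $M_w\ge\frac12$ for some $w\in O^+$, then (B) holds at time 0. Assume otherwise. Let $\sigma$ be the first time that $a>\delta\varepsilon$, and put
$$\tau=\sigma\wedge\inf\{n:M_w(n)\ge1\text{ for some }w\in O^+\}.$$

For $w\in O^+$ we have $M_w(n\wedge\tau)\le D$. For $w\in O\setminus O^+$, the process $M_w(n\wedge\tau)$ is a nonnegative supermartingale. In either case $0\le EM_w(n\wedge\tau)\le D$. Summing the drift, which has a fixed sign, gives $E\sum_{n<\tau}M_w(n)\le D/\varepsilon$. Then (12) and (13) give
$$E\sum_{n<\tau}M_w(n)\Psi(n)\le\frac D\varepsilon,\qquad E\sum_{n<\tau}|M_w(n+1)-M_w(n)|\,\Psi(n+1)\le D.\tag{14}$$

Before $\tau$, either $\theta=1$ or $M_w<1$. Since $\log\Psi\ge c\xi^2$, it follows that
$$e^{t_w}=\varepsilon(M_we^{g\cdot y})^{1/\theta}\le D\varepsilon M_w\Psi.$$
By (5) and (14), $E\sum_{n<\tau}h_n\le D$, where $h_n$ is defined with $U=S\cup T$.

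Whether a given visit to $T$ is the one at time $\sigma$ is determined by the word up to that visit. Lemma 4 therefore gives $E[\Psi(\sigma);\sigma<\infty]\le D$.

Apply Markov's inequality and the maximal inequality for supermartingales. There are a constant $D_2$ and an event $\mathcal G\in\mathcal F_\tau$ of probability at least $\frac12$ on which:

- $\sum_{n<\tau}h_n\le D_2$;
- $M_w(n)\le D_2$ for all $w\in O$ and all finite $n\le\tau$;
- the second sum in (14) is at most $D_2$ for all $w\in O$;
- $\Psi(\sigma)\le D_2$ if $\sigma=\tau<\infty$.

*Step 4: conclusion.* Work on $\mathcal G$. If $\tau=\infty$, then (A) holds. If $\tau<\infty$, we choose a time $n\le\tau$ as follows.

If $\tau=\sigma$, take $n=\sigma$. Then $\Psi(n)\le D_2$, and some $w\in T$ has $e^{t_w}>\delta\varepsilon/|V|$.

If $\tau<\sigma$, then $M_w(\tau)\ge1$ for some $w\in O^+$. The increments of $M_w$ between its last time below $\frac12$ and time $\tau$ add up to at least $\frac12$. By the third property of $\mathcal G$, one of these steps ends at a time $n$ with $\Psi(n)\le2D_2$. At that time $M_w(n)\ge\frac12$.

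In both cases $\xi(n)$ is bounded, so $t_w(n)\ge\log\varepsilon-K'$ for a suitable $K'$. Also $a(n)\le D\varepsilon$, every $M_u(n)$ is at most $D_2$, and $t_v$ is unchanged on $S$. After enlarging $K'$, the state is $(K',\varepsilon)$-prepared, and (B) holds.

Finally, by (3), the unrestricted chain realises $\mathcal G$ and avoids $O$ up to time $\tau$ with probability at least $\frac12e^{-D_2}$. ∎

## 5. Proof of Theorem 2

**Proposition 7.** *Suppose that a regular system, from some initial state, visits every vertex infinitely often with positive probability. Then $V$ is a cluster.*

*Proof.* Along a trajectory, call a set *persistent* if the one-step probabilities of all its vertices are bounded away from zero along a common infinite sequence of times. Some singleton is persistent, and subsets of persistent sets are persistent.

Among persistent clusters, choose one that maximises first $m(S)$ and then $|S|$. There are finitely many possibilities. We may therefore fix a cluster $S$, with core $I$, such that the shift-invariant event
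$$\mathcal E=\{S_\infty=V,\text{ and $S$ is such a maximiser}\}$$
has positive probability.

On $\mathcal E$, no set $S\cup\{w\}$ with $w\in T\cup O^+$ is persistent. Indeed, by Lemma 1(c), such a set is a larger cluster or contains a core of larger value.

*Step 1: $O=\emptyset$, and $a(n)\to0$ almost surely on $\mathcal E$.*

Because $S$ is persistent, the state is $(K,1)$-prepared infinitely often for some integer $K$. Fix $K$ and a sufficiently small rational $\delta$. Put $\mathcal E'=\mathcal E$ if $O\ne\emptyset$, and $\mathcal E'=\mathcal E\cap\{\limsup a(n)>\delta\}$ otherwise.

Outcome (A) of Lemma 6, with $\varepsilon=1$, is incompatible with $\mathcal E'$. By (L), almost surely on $\mathcal E'$, infinitely many $(K,1)$-prepared states force infinitely many states as in (B).

In a state as in (B), every vertex of $S\cup\{w\}$ has one-step probability at least $e^{-3K'}/|V|$. So some $S\cup\{w\}$ with $w\in T\cup O^+$ would be persistent, which is impossible. Taking the union over $K$ and $\delta$ proves the claim.

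*Step 2: $T=\emptyset$.*

Suppose not. Now $V=S\cup T$, so the values $t_v$, $v\in S$, never change. Call $U\subseteq T$ *leading* if, for some $K$, infinitely often
$$\xi\le K\quad\text{and}\quad t_u\ge F-K\ \text{ for all }u\in U.$$
Since $S$ is persistent, $\xi$ is bounded along a subsequence. Hence some singleton is leading.

Almost surely on $\mathcal E$, no leading set is expanding. Otherwise Lemma 5 and (L) would contradict $a(n)\to0$. In particular, by (6), every vertex of a leading set is a twin.

Choose a nonempty leading set $W$ that is maximal subject to $\hat S=S\cup W$ being a cluster with core $I$. Lemma 1(c) shows that one exists. Passing to a shift-invariant subevent of $\mathcal E$ of positive probability, we may take $W$ to be deterministic. Let $\hat T,\hat O,\hat O^+$ be the sets associated with $\hat S$.

The active vertices of $\hat S$ are exactly those of $W$. Vertices of $S$ are inactive because $V\setminus\hat S\subseteq T$. If $v\in W$ were inactive, then $\tilde C_{uv}=0$ for all $u\in T$. Then $t_v$ would never change, contradicting $a(n)\to0$. In particular, $\hat O\ne\emptyset$.

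Since $W$ is leading and $F\to-\infty$, there is $K$ such that the state is infinitely often $(K,\varepsilon)$-prepared for $\hat S$, with $\varepsilon=e^F$. Apply Lemma 6 to $\hat S$. Its constants do not depend on $\varepsilon$, and outcome (A) is incompatible with $S_\infty=V$. By (L), states as in (B) occur infinitely often, with varying $\varepsilon$ and fixed $K'$.

In such a state, $\xi\le K'$ and $F\le\log\varepsilon+K'$, while $t_u\ge\log\varepsilon-K'$ on $W\cup\{w\}$. Thus $W\cup\{w\}$ is leading for some $w\in\hat T\cup\hat O^+$. This $w$ must be a twin. There are two cases.

- If $w\in\hat T$, then $\hat S\cup\{w\}$ is a cluster with core $I$. This contradicts the maximality of $W$.
- If $w\in\hat O^+$, then $b_{wv}>0$ for some $v\in W$, so $\tilde C_{wv}>0$. The vector $(e_v+e_w)/2$ shows that $W\cup\{w\}$ is expanding, again a contradiction.

Hence $T=\emptyset$ and $V=S$. ∎

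*Proof of Theorem 2.* Apply Proposition 7 to the system restricted to each nonempty $U\subseteq V$. By (R), $S_\infty$ is almost surely a cluster.

After some time $n$, all visits lie in $S_\infty$. There are only countably many possibilities for $(n,X(n),S_\infty)$. By Lemma 3 and the Markov property, almost surely $(S_\infty,X(n))$ is a trap and the frequencies converge to $\pi^{S_\infty,X(n)}$.

Conversely, every $x\ge X(0)$ is reached with positive probability. If $(S,x)$ is a trap, Lemma 3 then gives the asserted behaviour with positive probability. ∎

## 6. Regular systems and proof of Theorem 1

### Four regular families

**(a) Attraction.** Take rates $\exp(\lambda_v(Bx)_v)$ with all $\lambda_v>0$. Suppose $B$ is symmetric, $B_{vv}=\alpha>0$, and $B_{uv}\le\alpha$. Then
$$Q(e_u-e_v)=\alpha(\lambda_u-\lambda_v)^2+2\lambda_u\lambda_v(\alpha-B_{uv})\ge0,$$
so all cores are singletons.

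If $w$ is tied to $\{i\}$, take $r^w=e_i$. Then $C_{ww}-C_{ii}=Q(e_w-e_i)\ge0$, and equality forces $\lambda_w=\lambda_i$. The system is therefore regular. Its clusters are the sets on which $\lambda$ is constant and all entries of $B$ equal $\alpha$. For (1) with positive parameters, these are the cliques on which $\lambda$ is constant.

**(b) Repulsion.** Take (1) with $\lambda_v=-\mu_v<0$. Then $C_{uv}=-\mu_u\mu_v1_{\{u\in N[v]\}}$ and $s_v=1/\mu_v$.

A core $I$ has $m<0$. Since $Q(\eta q+\ell)=\eta^2m+Q(\ell)$ for $\ell\in H$, the form $Q$ is negative definite on all of $\mathbb R^I$. Adjacent vertices $i,j$ satisfy $Q(e_i/\mu_i-e_j/\mu_j)=0$, so $I$ is an independent set. Conversely, every nonempty independent set is a core, with
$$q_i=|m|/\mu_i^2,\qquad\omega_i\propto1/\mu_i.$$

For $w\notin I$, put $I_w=I\cap N[w]$. Then $(Cq)_w=m\sum_{i\in I_w}\mu_w/\mu_i$. Thus $w$ is tied exactly when
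$$r^w=\sum_{i\in I_w}\frac{\mu_w}{\mu_i}\,e_i$$
is a probability vector. This vector satisfies $(Cr^w)_i=C_{wi}$ on $I$, and
$$C_{ww}-Q(r^w)=(|I_w|-1)\mu_w^2.$$
For tied $w$ this is positive unless $I_w=\{i\}$. In that case $\mu_w=\mu_i$, and $w$ is a twin. The system is therefore regular. Its clusters are exactly the admissible sets of Section 1.

**(c) The model of [4].** Here $s\equiv1$, and $C$ has $\alpha$ on the diagonal, $\beta$ on edges and 0 elsewhere. The case $\beta\le\alpha$ belongs to (a). If $0<\alpha<\beta$, the cores are the cliques, with uniform $q$. A vertex with $j$ neighbours in a $k$-clique is tied only if $j\beta=\alpha+(k-1)\beta$, which is impossible. So the system is regular, and the trap condition says that the clique is maximal.

**(d) Generic interactions.** Let $C_{uv}=\lambda_u\lambda_v(B_{uv}+\alpha1_{\{u=v\}})$, with $B$ symmetric and $\lambda$ positive. If $w$ is tied to a core $I$, the square matrix with rows $((C_{vi})_{i\in I},1)$, $v\in I\cup\{w\}$, annihilates $(q,-m)$. Its determinant is a polynomial in $\alpha$ with leading term $\alpha^{|I|}\prod_{i\in I}\lambda_i^2$. For all but finitely many $\alpha$ there are therefore no tied vertices, and the system is regular.

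### Proof of Theorem 1

If all $\lambda_v<0$, apply Theorem 2 and (b). The two definitions of $\pi^{S,x}$ and of a trap agree.

Suppose instead that $V_+=\{v:\lambda_v>0\}$ is nonempty. Rates in $V_+$ are at least 1, and all other rates are at most 1. Each visit therefore lies in $V_+$ with conditional probability at least $1/|V|$. So the number of particles in $V_+$ grows linearly, and the total rate grows exponentially. By the conditional Borel–Cantelli lemma, $S_\infty\subseteq V_+$ almost surely.

By (R), Proposition 7 and (a), $S_\infty$ is a clique in $V_+$ on which $\lambda$ is constant. Lemma 3 permits arbitrary entries of $A$ outside this clique. The last two paragraphs of the proof of Theorem 2 now give both assertions. ∎

### Proof of the Corollary

For part 1, the admissible sets are single sites and edges with equal parameters. For a single site, (2) says that it is a strict local maximum. For an edge $\{k,k+1\}$ we have $\pi_{k+1}/\pi_k=e^{\lambda_kr}$, where $r=x_{k+2}-x_{k-1}$. Every integer $r$ occurs for some $x\ge X(0)$, and (2) gives the stated inequalities.

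For part 2, an admissible set consists of $k$ blocks of size one or two. Condition (2) says that, for each $w\notin S$, the weights $\nu_v$ of its neighbours in $S$ add up to more than 1. Both neighbours must then lie in $S$. If all blocks were pairs, these $k$ sums would total $k$, which is impossible.

Conversely, suppose the blocks are separated by single sites and some block is a single site. List the separating sites $w_1,\dots,w_k$ in cyclic order, starting just after that block. Choose $x\ge X(0)$ with $x_{w_j}=M+j^2$ for a large integer $M$.

Condition (2) is automatic next to a block of size one. For a pair lying between $w_j$ and $w_{j+1}$, the ratio of its second weight to its first is $e^{\lambda(2j+1)}$. This strictly decreases with $j$, so (2) also holds between consecutive pairs. ∎

### The remaining case: $\max_v\lambda_v=0$

Let $V_0=\{v:\lambda_v=0\}$, and let $V_1$ be the set of vertices neither in nor adjacent to $V_0$. Then almost surely $X(n)/n$ converges to the uniform distribution on $V_0$. Moreover $S_\infty=V_0\cup S$, where $S$ is admissible for the negative parameters on $G[V_1]$, or $S=\emptyset$ if $V_1=\emptyset$.

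Indeed, all rates are at most 1, and those in $V_0$ equal 1. Every vertex of $V_0$ therefore grows linearly. Its neighbours outside $V_0$ have exponentially decaying probabilities, so they are visited finitely often. A vertex $v\notin V_0$ is chosen with probability at most $e^{\lambda_vX_v(n)}$, so $X_v(n)=o(n)$. Choices within $V_0$ are independent and uniform, which gives the stated limit.

Under $P^{V_0\cup V_1}$, visits to $V_0$ change no rate in $V_0\cup V_1$. If $V_1$ is nonempty, it is therefore visited infinitely often, and its successive visits have law $P^{V_1}$. Proposition 7, (b) and (R) give the stated form of $S_\infty$.
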